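\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\aA}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\Hbold}{{\mathbf H}}
\newcommand{\Gcal}{{\mathcal G}}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title[A trace proof of the shuffle theorem]
{A Trace Proof of the Shuffle Theorem for Paths Under Any Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

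\begin{abstract}
We give a short proof of the shuffle theorem for paths under any line,
due to Blasiak, Haiman, Morse, Pun and Seelinger. We write the sum
over paths as the trace of an operator on polynomials in
skew-commuting variables. One exchange relation, together with
$\tr(AB)=\tr(BA)$, removes the columns of the path one at a time and
leaves Negut's constant term formula. The proof uses no Hecke algebra,
Dyck path algebra or non-symmetric Hall-Littlewood polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The shuffle theorem expands $\nabla e_k$, the character of the
diagonal coinvariant ring, in LLT polynomials attached to Dyck paths.
Haglund et al.\ \cite{HHLRU} conjectured it, and Bergeron et al.\
\cite{BGSX} extended the conjecture to paths in a $km\times kn$
rectangle. The first proofs, by Carlsson and Mellit \cite{CM} and by
Mellit \cite{Mellit}, go through the Dyck path algebra.

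Blasiak, Haiman, Morse, Pun and Seelinger \cite[Theorem 5.5.1]{BHMPS}
then found a common generalization, in which the boundary is the line
through $(0,s)$ and $(r,0)$ for any positive real $r,s$ with $p=s/r$
irrational:
\begin{equation}\label{e:main-pre}
D_{\bb}\cdot 1=\sum_{\lambda}t^{a(\lambda)}\,q^{\dinv_p(\lambda)}\,
\omega\,\Gcal_{\nu(\lambda)}(X;q^{-1}).
\end{equation}
Here $\lambda$ runs over the lattice paths under the line,
$a(\lambda)$ and $\dinv_p(\lambda)$ are its area and dinv statistics,
and $\Gcal_{\nu(\lambda)}$ is the LLT polynomial of its vertical runs.
The vector $\bb$ lists the vertical runs of the highest path, and
$D_{\bb}$ is the corresponding Negut element of the elliptic Hall
algebra. All of these are defined below.

The proof in \cite{BHMPS} builds twisted non-symmetric
Hall-Littlewood polynomials from the affine Hecke algebra. It
establishes their triangularity, orthogonality, factorization, Pieri
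rule and Cauchy identity, and a further identity for `winding'
permutations. It then obtains \eqref{e:main-pre} by truncating an
identity between infinite series of characters.

We prove \eqref{e:main-pre}, in the same generality, without these
polynomials or series. Beyond the definition of the two sides, we
quote only two standard facts about LLT polynomials: they are
symmetric, and $\omega$ acts on them by a known rule. Both facts are
also inputs to \cite{BHMPS}.

\subsection{Preview of the proof}

Describe a lattice point by its depth below the line, a real number.
A south step adds $1$ to the depth and an east step subtracts $p$. We
take variables $\xi_a$ for $a\in\RR$, with
$\xi_a\xi_b=q^{1/2}\xi_b\xi_a$ when $a>b$, and let $T(x)$ substitute
$\xi_a+x\,\xi_{a+1}$ for each factor $\xi_a$ of an increasing
monomial. The summands of \eqref{e:main-pre} are matrix entries of
products of the $T(x_k)$.

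Each vertical run of a path ends where the next one begins, up to a
shift by $p$. Summing over paths therefore amounts to taking a trace,
\[
\tr\bigl(Q_1\,T(x_N)\cdots T(x_1)\,\xi_{c_1}\bigr),
\]
where $c_1$ is the initial depth and $Q_1$ is essentially the shift.
To evaluate it we use the operators
$B_a(z)=T(-z)^{-1}\,\xi_a\,T(-qz)$. Two short computations give the
exchange relation
\[
Q_i\,B_{c_i}(z)=z^{b_i}\,B_{c_{i+1}}(tz)\,Q_{i+1}.
\]
Carrying $B_{c_{i+1}}(tz)$ around the trace produces a trace of the
same kind with one column fewer. The factors collected along the way
are those in the constant term formula for $D_{\bb}\cdot 1$.

\subsection{Further remarks}

(i) The closest earlier work is \cite{BHMPS}. From it we take the use
of depth as a coordinate and the statistic $h$ of \S\ref{ss:T}, which
counts what are there called triples. Our Proposition \ref{prop:LLT}
and Lemma \ref{lem:dinv} are forms of \cite[Lemma 4.5.3 and
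Proposition 5.4.4]{BHMPS}, and we prove them here. The constant term
formula of \S\ref{s:Negut} is also known; it goes back to Negut
\cite{Negut}. The new part is the trace and its evaluation, in
\S\ref{ss:B} and \S\S\ref{ss:exchange}--\ref{ss:trace}.

\smallskip

(ii) Generating LLT polynomials by commuting operators is the original
idea of Lascoux, Leclerc and Thibon \cite{LLT}, who used the Fock
space of \cite{KMS}. Transfer matrix versions appear in
\cite{ABW,CGKM}. The operators $B_a(z)$ are analogous to Jing's vertex
operators \cite{Jing} and to the row operators of Borodin and Wheeler
\cite{BW}. Shuffle algebra elements are related to lattice partition
functions in \cite{GG,GZJ}. Processing a path in order of depth, as in
Lemma \ref{lem:sweep}, recalls the sweep in \cite{Mellit}.

\smallskip

(iii) Recent work has simplified neighboring parts of the theory.
D'Adderio, Interdonato, Iraci and Pagaria \cite{DIIP} give an
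elementary treatment of the operators $D_{\bb}$, and appeal to
\cite{BHMPS} for the identity with the sum over paths. Kim and Oh
\cite{KO} derive further path formulas from Mellit's theorem. Our
argument, like that of \cite{BHMPS}, does not address the
compositional refinements proved in \cite{CM,Mellit}.

\section{Negut elements}\label{s:Negut}

\subsection{Definitions}

Let $\Lambda$ be the ring of symmetric functions in
$X=x_1,x_2,\ldots$ over $\QQ(q,t)$, with its usual involution
$\omega$. We use plethystic brackets, put $\Omega=\sum_{k\geq0}h_k$
and $M=(1-q)(1-t)$, and write $\langle m\rangle F$ for the coefficient
of a monomial $m$ in $F$. Also, $\NN=\{0,1,2,\ldots\}$.

The elliptic Hall algebra acts on $\Lambda$ \cite{FT,SV}. In the
normalization used in \cite{BHMPS}, its generators $e_1[-MX^{1,a}]$,
$a\in\ZZ$, act as the vertex operators $D_a$ given by
\begin{equation}\label{e:Da}
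\omega D_a\omega\, f=\langle z^{-a}\rangle\,\Omega[X/z]\,f[X-zM].
\end{equation}
(For $a=0$ this is the usual formula for the first Macdonald operator
\cite[Proposition 2.4]{Haiman}. In both families, commutators with
$e_1/M$ and $e_1^{\perp}$ raise and lower $a$ by one.)

For a rational function $\phi(z_1,\ldots,z_l)$, set
\[
\Hbold(\phi)=\sum_{w\in S_l}w\Bigl(\phi\prod_{i<j}
\frac{1-qt\,z_i/z_j}{(1-z_j/z_i)(1-q\,z_i/z_j)(1-t\,z_i/z_j)}\Bigr).
\]
Given $\bb\in\ZZ^l$, let
$\phi_{\bb}=z^{\bb}/\prod_{i<l}(1-qt\,z_i/z_{i+1})$. By
\cite[Proposition 6.1]{Negut}, there is a Laurent polynomial
$\phi=\sum_{\aA}\gamma_{\aA}z^{\aA}$ with
$\Hbold(\phi)=\Hbold(\phi_{\bb})$. The \emph{Negut element} is, by
definition, the element that acts as
$D_{\bb}=\sum_{\aA}\gamma_{\aA}D_{a_1}\cdots D_{a_l}$.

\subsection{The constant term formula}

For $1\leq i\leq l$, define a power series in $z$ by
\begin{equation}\label{e:W}
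W_i(z)=\prod_{i<j\leq l}\frac{1-zy_j}{(1-qzy_j)(1-tzy_j)}
\prod_{i+1<j\leq l}(1-qt\,zy_j).
\end{equation}

\begin{prop}\label{prop:CT}
We have
\begin{equation}\label{e:CT}
D_{\bb}\cdot1=\langle y_1^{b_1}\cdots y_l^{b_l}\rangle\,
\prod_{i,k}(1+x_ky_i)\,\prod_{i=1}^{l}W_i(1/y_i).
\end{equation}
\end{prop}

\begin{proof}
Iterating \eqref{e:Da} gives
\[
D_{\bb}\cdot1=\langle z^0\rangle\,\phi(z)\prod_{i,k}(1+x_k/z_i)
\prod_{i<j}\frac{(1-z_i/z_j)(1-qt\,z_i/z_j)}
{(1-q\,z_i/z_j)(1-t\,z_i/z_j)}.
\]
Fix a monomial in $X$, and take generic complex $q,t$ with
$|q|,|t|<1$. The constant term is then an average over the torus
$|z_1|=\cdots=|z_l|=1$, so it is unchanged if we symmetrize in $z$.
The symmetrized expression is
$\frac1{l!}\Hbold(\phi)\prod_{i\neq j}(1-z_i/z_j)\prod_{i,k}(1+x_k/z_i)$.
We may therefore replace $\phi$ by $\phi_{\bb}$, which is also regular
on the torus. Now put $y_i=1/z_i$.
\end{proof}

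\section{LLT polynomials}

\subsection{Combinatorial LLT polynomials}

A \emph{configuration} is a sequence $u=(u_1,\ldots,u_n)$ of real
numbers, no two congruent modulo $\ZZ$. For $v\in u+\NN^n$, the shape
$v/u$ has $n$ \emph{rows}. Row $i$ has \emph{vertices}
$u_i,u_i+1,\ldots,v_i$, and its \emph{steps} are the unit intervals
between consecutive vertices. Two steps $S=[w,w+1]$ and
$S'=[w',w'+1]$ form an \emph{attacking pair} $(S,S')$ if $w<w'<w+1$.

For a labelling $P$ of the steps by positive integers, let
$x^P=\prod_S x_{P(S)}$. Let $\inv(P)$ be the number of attacking pairs
with $P(S)>P(S')$, and $\inv'(P)$ the number with $P(S)\geq P(S')$.

\begin{defn}
The \emph{LLT polynomial} of $v/u$ is
$\Gcal_{v/u}(X;q)=\sum_Pq^{\inv(P)}x^P$, summed over labellings that
weakly increase along each row.
\end{defn}

This is the usual LLT polynomial of the tuple of one-row shapes
$(\lfloor v_i\rfloor)/(\lfloor u_i\rfloor)$, listed by increasing
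fractional part of $u_i$. The two facts we quote are the following.

\begin{prop}[{\cite{LLT}; \cite[Proposition 4.2 and \S10]{HHL}}]
\label{prop:quoted}
The function $\Gcal_{v/u}(X;q)$ is symmetric in $X$, and
$\omega\,\Gcal_{v/u}(X;q)=\sum_Pq^{\inv'(P)}x^P$, summed over
labellings that strictly increase along each row.
\end{prop}

\subsection{Transfer operators}\label{ss:T}

Let $\kappa=q^{1/2}$ and $K=\QQ(\kappa)[[t]]$. Consider the skew
polynomial ring over $K$ in variables $\xi_a$, $a\in\RR$, with
\[
\xi_a\,\xi_b=\kappa\,\xi_b\,\xi_a\qquad(a>b).
\]
By a \emph{monomial} we always mean a product
$\xi_u=\xi_{u_1}\cdots\xi_{u_n}$ for a configuration $u$, and we call
the $u_i$ its \emph{indices}. The monomials with increasing indices
form a basis of the span $V$ of all monomials. Define an operator
$T(x)=1+xT_1+x^2T_2+\cdots$ on $V$ by
\[
T(x)\,\xi_u=(\xi_{u_1}+x\,\xi_{u_1+1})\cdots(\xi_{u_n}+x\,\xi_{u_n+1})
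\qquad(u_1<\cdots<u_n).
\]
It is invertible as a power series in $x$. Both $T(x)$ and its inverse
only raise indices by integers, and they commute with translating all
indices by a real number. Directly from the definition,
\begin{equation}\label{e:left}
T(x)\,\xi_a\eta=(\xi_a+x\,\xi_{a+1})\,T(x)\,\eta
\qquad\text{if all indices of $\eta$ exceed $a$.}
\end{equation}

An \emph{incidence} of $v/u$ is a pair $(c,S)$, where $c$ is a vertex
of some row $i$, $S$ is a step of a row $j>i$, and $c$ lies inside
$S$. Let $h(v/u)$ be the number of incidences.

\begin{prop}\label{prop:LLT}
For every configuration $u$ of length $n$,
\[
T(x_N)\cdots T(x_1)\,\xi_u=\sum_{v\in u+\NN^n}q^{h(v/u)}\,
(\omega\,\Gcal_{v/u})(x_1,\ldots,x_N;q^{-1})\;\xi_v.
\]
In particular, the operators $T_1,T_2,\ldots$ commute.
\end{prop}

\begin{proof}
To compute $T(x)\,\xi_u$, sort the factors, raise some of the indices
by $1$, and restore the original order. A pair of factors $i<j$ is
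exchanged only if $u_i>u_j$, and then it is exchanged twice. The two
exchanges contribute $\kappa\cdot\kappa^{-1}=1$, unless the $j$-th
index has overtaken the $i$-th, when they contribute $\kappa^2=q$. So
each raised index contributes $x$, together with one factor $q$ for
each earlier, unraised index that it passes.

Now apply $T(x_1),\ldots,T(x_N)$ in $N$ rounds. A term with final
monomial $\xi_v$ is given by the round $P(S)$ in which each step $S$
of $v/u$ is made, and $P$ can be any labelling by $1,\ldots,N$ that
strictly increases along rows. Its weight is $q^mx^P$, where $m$
counts the incidences $(c,S)$ such that the index in the row of $c$
rests at $c$ throughout round $P(S)$.

For an incidence $(c,S)$, let $S^-=[c-1,c]$ and $S^+=[c,c+1]$. The
attacking pairs between $S$ and the row of $c$ are $(S^-,S)$ and
$(S,S^+)$, insofar as $S^{\pm}$ belong to that row. Every attacking
pair arises in this way from exactly one incidence. Give a missing
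step $S^{\pm}$ the label $\pm\infty$. As $P(S^-)<P(S^+)$, exactly one
of the following holds:
\[
P(S^-)\geq P(S),\qquad P(S)\geq P(S^+),\qquad P(S^-)<P(S)<P(S^+).
\]
The first two cases are counted by $\inv'(P)$, and the third by $m$.
Hence $m=h(v/u)-\inv'(P)$. Proposition \ref{prop:quoted} now gives the
formula, and the symmetry for $N=2$ gives the commutativity.
\end{proof}

\subsection{Insertion operators}\label{ss:B}

On monomials with no index congruent to $a$, define
\[
B_a(z)=T(-z)^{-1}\,\xi_a\,T(-qz),
\]
where $\xi_a$ acts by left multiplication. This is a power series in
$z$, and we abbreviate it to $B_a$. It obeys two local rules.

\begin{lemma}\label{lem:local}
{\rm (i)} If all indices of $\eta$ exceed $a$, then
\[
B_a\,\eta=z\,B_{a+1}\,\eta+\xi_a\,T(-z)^{-1}T(-qz)\,\eta.
\]
{\rm (ii)} If all indices of $\eta$ exceed $w$, and $w<a<w+1$, then
$B_a(\eta\,\xi_w)=(B_a\eta)\,\xi_w$.
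\end{lemma}

\begin{proof}
(i) Apply $T(-z)$ to the right hand side. By \eqref{e:left} we get
\[
z\,\xi_{a+1}T(-qz)\,\eta+(\xi_a-z\,\xi_{a+1})\,T(-qz)\,\eta
=\xi_a\,T(-qz)\,\eta=T(-z)\,B_a\eta.
\]
(ii) Moving $\xi_w$ to the front on both sides, we must show that
$B_a\,\xi_w\eta=\kappa\,\xi_wB_a\eta$. Using \eqref{e:left}, then
$w<a<w+1$, then \eqref{e:left} again, we find
\begin{align*}
T(-z)\,\kappa\,\xi_wB_a\eta
&=\kappa\,(\xi_w-z\,\xi_{w+1})\,\xi_a\,T(-qz)\,\eta\\
&=\xi_a\,(\xi_w-qz\,\xi_{w+1})\,T(-qz)\,\eta
=\xi_a\,T(-qz)\,\xi_w\eta.\qedhere
\end{align*}
\end{proof}

Together the rules carry $a$ past any given level $p$, leaving the
indices below $p$ untouched.

\begin{lemma}\label{lem:sweep}
Let $b\in\NN$ satisfy $p\leq a+b<p+1$. Let $\eta\,\zeta$ be a monomial
whose indices exceed $a-1$ and are not congruent to $a$, where the
indices of $\eta$ are at least $p$ and those of $\zeta$ are less than
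$p$. Then
\[
B_a(\eta\,\zeta)\equiv z^b\,(B_{a+b}\,\eta)\,\zeta
\]
modulo monomials having an index that is less than $p$ and congruent
to $a$.
\end{lemma}

\begin{proof}
Use induction on $b$ plus the number of factors of $\zeta$. If both
are zero there is nothing to prove. Otherwise, the least number among
$a$ and the indices of $\eta\,\zeta$ is less than $p$.

If this number is $a$, then $b\geq1$, and Lemma \ref{lem:local}(i)
gives $B_a(\eta\,\zeta)\equiv z\,B_{a+1}(\eta\,\zeta)$. The induction
hypothesis applies with $a+1$ and $b-1$.

If it is an index $w$ of $\zeta$, then $w<a<w+1$. After scaling both
sides by a power of $\kappa$ we may assume $\zeta=\zeta'\xi_w$. Lemma
\ref{lem:local}(ii) gives
$B_a(\eta\,\zeta)=\bigl(B_a(\eta\,\zeta')\bigr)\,\xi_w$, and the
induction hypothesis applies with $\zeta'$.
\end{proof}

\section{The generalized shuffle theorem}

\subsection{Paths and the dinv statistic}\label{ss:paths}

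Fix positive real $r,s$ with $p=s/r$ irrational, and let
$l=\lfloor r\rfloor+1$. The \emph{depth} of a point $(x,y)$ is
$s-px-y$. Distinct lattice points have distinct depths. A \emph{path}
is a lattice path with south and east steps from
$(0,\lfloor s\rfloor)$ to $(l-1,0)$, all of whose points have
non-negative depth. Let $\delta$ be the highest path and $b_i$ its
number of south steps on the line $x=i-1$. Let $a(\lambda)$ be the
number of unit squares between a path $\lambda$ and $\delta$.

Let $c_i\in[0,1)$ be the fractional part of $s-p(i-1)$, and let $\rho$
be the depth of $(l-1,0)$. Then $(c_1,\ldots,c_l)$ is a configuration,
and following $\delta$ shows that
\begin{equation}\label{e:cb}
c_i+b_i=c_{i+1}+p\quad(i<l),\qquad c_l+b_l=\rho<p.
\end{equation}
On the line $x=i-1$, a path $\lambda$ descends from some depth $u_i$
to some depth $v_i$, where
\begin{equation}\label{e:uv}
u=(c_1,u_2,\ldots,u_l),\qquad v=(u_2+p,\ldots,u_l+p,\rho).
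\end{equation}
This identifies paths with the choices of $u_i\in c_i+\NN$, for
$2\leq i\leq l$, such that $v\in u+\NN^l$. We have
$a(\lambda)=\sum_i(u_i-c_i)$, and we set $\nu(\lambda)=v/u$. This is
the shape used in \cite[Definition 5.4.2]{BHMPS}, where the notation
is $\alpha_i=u_i-c_i$ and $\beta_i=v_i-c_i$.

\begin{defn}
The statistic $\dinv_p(\lambda)$ counts the boxes in the Young diagram
bounded by $\lambda$ and the axes whose arm $a$ and leg $\ell$ satisfy
$\ell<p(a+1)$ and $pa<\ell+1$.
\end{defn}

\begin{lemma}\label{lem:dinv}
For every path $\lambda$ we have $\dinv_p(\lambda)=h(\nu(\lambda))$.
\end{lemma}

\begin{proof}
A box corresponds to an east step, say from depth $d$ to $d-p$, and a
later south step $S$, say from depth $w$ to $w+1$. Since
$w=d-p(a+1)+\ell$, the box is counted if and only if $w<d$ and
$d-p<w+1$. Equivalently, the east step either starts at a depth in
$(w,w+1)$, or crosses the level $w+1$.

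Fix $S$. The part of $\lambda$ before $S$ begins and ends at depths
less than $w+1$, so it crosses that level as often by east steps as by
south steps. A south step crosses it exactly when it starts at a depth
in $(w,w+1)$. The boxes counted for $S$ are thus as numerous as the
earlier lattice points of $\lambda$ with depth in $(w,w+1)$. These
points lie in earlier columns, and they give the incidences $(c,S)$.
\end{proof}

\subsection{The exchange relation}\label{ss:exchange}

For $1\leq i\leq l+1$, let $V_i\subseteq V$ have as basis the
monomials $\xi_{u_i}\cdots\xi_{u_l}$ with $u_j\in c_j+\NN$. In
particular $V_{l+1}=K$. Give such a monomial the degree
$\sum_j(u_j-c_j)$. Each graded piece of $V_i$ has finite rank, and
$T_k$ maps $V_i$ to itself, raising degrees by $k$. The coefficient of
$z^k$ in $B_{c_i}(z)$ maps $V_{i+1}$ to $V_i$ and also raises degrees
by $k$.

Define $Q_i\colon V_i\to V_{i+1}$, for $1\leq i\leq l$, by
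\[
Q_i(\xi_{v_i}\cdots\xi_{v_l})=
\begin{cases}
t^{d}\;\xi_{v_i-p}\cdots\xi_{v_{l-1}-p}
 &\text{if $v_l=\rho$ and $v_i,\ldots,v_{l-1}\geq p$,}\\
0&\text{otherwise,}
\end{cases}
\]
where $d$ is the degree of $\xi_{v_i-p}\cdots\xi_{v_{l-1}-p}$. By
\eqref{e:cb}, this monomial lies in $V_{i+1}$, and $Q_i$ lowers degrees
by $b_i+\cdots+b_l$. Since $\rho<p$, the map $Q_i$ kills a monomial
unless its set of indices less than $p$ is exactly $\{\rho\}$.

\begin{prop}\label{prop:exchange}
For $1\leq i<l$, we have the identity of operators on $V_{i+1}$
\[
Q_i\,B_{c_i}(z)=z^{b_i}\,B_{c_{i+1}}(tz)\,Q_{i+1}.
\]
\end{prop}

\begin{proof}
Up to a scalar, a monomial in $V_{i+1}$ has the form $\eta\,\zeta$ of
Lemma \ref{lem:sweep}, with $a=c_i$ and $b=b_i$. Indeed, its indices
are at least $0>c_i-1$, and $c_i+b_i=c_{i+1}+p$ lies in $[p,p+1)$. As
$c_i$ is not congruent to $\rho$, the monomials discarded in that
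lemma are killed by $Q_i$. Therefore
\[
Q_i\,B_{c_i}(z)(\eta\,\zeta)
=z^{b_i}\,Q_i\bigl((B_{c_{i+1}+p}(z)\,\eta)\,\zeta\bigr).
\]
All indices in $B_{c_{i+1}+p}(z)\,\eta$ are at least $p$. If
$\zeta\neq\xi_\rho$, the right hand side is therefore zero, and so is
$Q_{i+1}(\eta\,\zeta)$. If $\zeta=\xi_\rho$, let $\theta$ be
translation of indices by $-p$, and let $t^{\deg}$ multiply elements
of degree $d$ by $t^d$. The right hand side is then $z^{b_i}$ times
\[
t^{\deg}\,\theta\,B_{c_{i+1}+p}(z)\,\eta
=t^{\deg}B_{c_{i+1}}(z)\,\theta\eta
=B_{c_{i+1}}(tz)\,t^{\deg}\,\theta\eta
=B_{c_{i+1}}(tz)\,Q_{i+1}(\eta\,\zeta).\qedhere
\]
\end{proof}

\subsection{The trace formula}\label{ss:trace}

Let $R_i$ be the ring of symmetric polynomials in $y_i,\ldots,y_l$
over $K$, so that $R_{l+1}=K$ and $R_i\subseteq R_{i+1}[y_i]$. The
$T_k$ commute, and they vanish on $V_i$ for $k>l-i+1$. We can
therefore let $R_i$ act on $V_i$, with $e_k(y_i,\ldots,y_l)$ acting as
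$T_k$. Thus $\prod_{j\geq i}(1+xy_j)$ acts as $T(x)$.

\begin{lemma}\label{lem:Psi}
For $1\leq i\leq l$, there is a graded linear map
$\Psi_i\colon R_{i+1}[y_i]\to\Hom(V_{i+1},V_i)$ such that $\Psi_i(1)$
is left multiplication by $\xi_{c_i}$, and
\[
\Psi_i(f\,g\,f')=f\,\Psi_i(g)\,f'\qquad(f\in R_i,\ f'\in R_{i+1}).
\]
\end{lemma}

\begin{proof}
Let $\psi_{-1}\colon V_{i+1}\to V$ be left multiplication by
$\xi_{c_i-1}$, and put $\psi_{k+1}=T_1\psi_k-\psi_kT_1$. Since
$c_i-1<0$, we can apply \eqref{e:left} with $a=c_i-1$. Its coefficient
of $x$ shows that $\psi_0$ is multiplication by $\xi_{c_i}$, and it
then reads as the case $k=-1$ of
\begin{equation}\label{e:psi}
T(x)\,\psi_k=(\psi_k+x\,\psi_{k+1})\,T(x).
\end{equation}
Since $T_1$ commutes with $T(x)$, taking commutators with $T_1$ gives
\eqref{e:psi} for all $k$.

For $k\geq0$, the map $\psi_k$ sends $V_{i+1}$ to $V_i$ and raises
degrees by $k$. Define $\Psi_i(y_i^kf')=\psi_kf'$ for
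$f'\in R_{i+1}$. Then \eqref{e:psi} says that
$f\,\Psi_i(g)=\Psi_i(fg)$ for
$f=(1+xy_i)\prod_{j>i}(1+xy_j)$, whose coefficients generate $R_i$.
\end{proof}

In particular, the definition of $B_{c_i}(z)$ becomes
\begin{equation}\label{e:B-Psi}
B_{c_i}(z)=\Psi_i\Bigl(\frac{\prod_{j>i}(1-qzy_j)}
{\prod_{j\geq i}(1-zy_j)}\Bigr).
\end{equation}

By the trace of an operator on $V_i$ we mean the sum of its diagonal
entries in the monomial basis. We only take traces of linear
combinations of products of homogeneous maps, one of which is some
$Q_j$. The contribution from degree $d$ is then divisible by
$t^{d-d_0}$ for a constant $d_0$, so the sum converges in $K$. The
rule $\tr(AB)=\tr(BA)$ holds for such products, because it holds on
each graded piece. Set
\[
L_i(g)=\tr\bigl(Q_i\,\Psi_i(g)\bigr)\qquad(g\in R_{i+1}[y_i]),
\]
a trace over $V_{i+1}$. We apply $L_i$ to power series coefficient by
coefficient.

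\begin{thm}\label{thm:trace}
For $1\leq i\leq l$ and $g\in R_{i+1}[y_i]$, we have
\[
L_i(g)=\langle y_i^{b_i}\cdots y_l^{b_l}\rangle\;
g\,\prod_{j=i}^{l}W_j(1/y_j).
\]
\end{thm}

\begin{proof}
We use descending induction on $i$. For $i=l$, the map
$\Psi_l(y_l^k)$ sends $1$ to $T_1^k\,\xi_{c_l}=\xi_{c_l+k}$. So
$L_l(y_l^k)$ is $1$ if $k=b_l$ and $0$ otherwise, as required.

For $i<l$, take $f\in R_{i+1}$ and put
$F=f\prod_{j>i}(1-zy_j)/(1-qzy_j)\in R_{i+1}[[z]]$. Then
\begin{align*}
L_i\Bigl(\frac{f}{1-zy_i}\Bigr)
&=\tr\bigl(Q_i\,B_{c_i}(z)\,F\bigr)
 &&\text{by \eqref{e:B-Psi}}\\
&=z^{b_i}\tr\bigl(B_{c_{i+1}}(tz)\,Q_{i+1}\,F\bigr)
 &&\text{by Proposition \ref{prop:exchange}}\\
&=z^{b_i}\tr\bigl(Q_{i+1}\,F\,B_{c_{i+1}}(tz)\bigr)\\
&=z^{b_i}\,L_{i+1}\Bigl(F\,\frac{\prod_{j>i+1}(1-qt\,zy_j)}
 {\prod_{j>i}(1-tzy_j)}\Bigr)
 &&\text{by \eqref{e:B-Psi} and Lemma \ref{lem:Psi}}\\
&=z^{b_i}\,L_{i+1}\bigl(f\,W_i(z)\bigr)
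 &&\text{by \eqref{e:W}.}
\end{align*}
The coefficient of $z^k$ in this identity says that
\[
L_i(g)=L_{i+1}\bigl(\langle y_i^{b_i}\rangle\,g\,W_i(1/y_i)\bigr)
\]
for $g=y_i^kf$, and hence for all $g$. The factors $W_j(1/y_j)$ with
$j>i$ do not involve $y_i$, so the result follows by induction.
\end{proof}

\subsection{Shuffle theorem for paths under a line}

\begin{thm}[{\cite[Theorem 5.5.1]{BHMPS}}]\label{thm:main}
Let $r,s$ be positive real numbers with $p=s/r$ irrational. In the
notation of \S\ref{ss:paths},
\[
D_{b_1,\ldots,b_l}\cdot1=\sum_{\lambda}t^{a(\lambda)}\,
q^{\dinv_p(\lambda)}\,\omega\,\Gcal_{\nu(\lambda)}(X;q^{-1}),
\]
summed over the south-east lattice paths from $(0,\lfloor s\rfloor)$
to $(\lfloor r\rfloor,0)$ that stay weakly below the line $y+px=s$.
\end{thm}

\begin{proof}
It is enough to compare the two sides in $N$ variables, for every $N$.
Let $g=\prod_{i\leq l,\,k\leq N}(1+x_ky_i)$. By Theorem
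\ref{thm:trace} and Proposition \ref{prop:CT}, the left hand side is
$L_1(g)$. Since $g$ is symmetric in $y_1,\ldots,y_l$, Lemma
\ref{lem:Psi} gives
\[
L_1(g)=\tr\bigl(Q_1\,T(x_N)\cdots T(x_1)\,\xi_{c_1}\bigr).
\]
Consider the diagonal entry at $\xi_{u_2}\cdots\xi_{u_l}\in V_2$, and
define $u$ and $v$ by \eqref{e:uv}. By the definition of $Q_1$, this
entry is $t^{\sum_i(u_i-c_i)}$ times the coefficient of $\xi_v$ in
$T(x_N)\cdots T(x_1)\,\xi_u$. By Proposition \ref{prop:LLT}, it is
zero unless $u$ and $v$ come from a path $\lambda$, and in that case
it is
\[
t^{a(\lambda)}\,q^{h(\nu(\lambda))}\,
(\omega\,\Gcal_{\nu(\lambda)})(x_1,\ldots,x_N;q^{-1}).
\]
Lemma \ref{lem:dinv} completes the proof.
\end{proof}

\begin{remark}\label{rem:extension}
The proof does not use $c_1\geq0$. For any $m\in\NN$ we may replace
$c_1$ by $c_1-m$ and $b_1$ by $b_1+m$. This proves the extension in
\cite[Remark 5.5.2]{BHMPS}, where every path begins with $m$ extra
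south steps from $(0,\lfloor s\rfloor+m)$.
\end{remark}

\begin{example}
For $s=5/2$ and $p=\sqrt2$ we have $l=2$ and $\bb=(1,1)$. The trace
has two non-zero diagonal entries, namely $e_1^2+(q-1)e_2$ at
$\xi_{c_2}$ and $t\,e_2$ at $\xi_{c_2+1}$. On the other side,
$W_1(z)=1+(q+t-1)zy_2+\cdots$, so \eqref{e:CT} gives
$e_1^2+(q+t-1)e_2$. This is $\nabla e_2$.
\end{example}

\section{Relation to previous shuffle theorems}

\subsection{Classical cases}

Taking $s=kn$ and $r$ slightly larger than $km$ in Theorem
\ref{thm:main} gives the $(km,kn)$ shuffle theorem, and $n=1$ gives
the formula for $\nabla^me_k$. The translation of notation is carried
out in \cite[\S6]{BHMPS}.

\subsection{The earlier proof}

The weights of $T(x)$ agree with those in the Pieri rule
\cite[Lemma 4.5.1]{BHMPS}. The product over $i$ of the functions in
\eqref{e:B-Psi}, with $z=z_i$, is the kernel of the Cauchy identity
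\cite[Theorem 5.1.1]{BHMPS}. The earlier proof expands this kernel in
dual bases of polynomials, which must first be constructed. A trace
needs no such bases, and we handle the kernel one factor at a time.
With real indices, the role of the winding identity is played by the
fact that $T(x)$ commutes with translation.

Our proof skips the series identity \cite[Theorem 5.3.1]{BHMPS}, but
that identity can be recovered from it. By \cite[Corollaries 3.7.2 and
4.5.7]{BHMPS}, which we use only in this paragraph, its polynomial
part is the formula of Remark \ref{rem:extension} for paths ending at
some depth $\rho<p+1$. Adding an integer $N$ to $p$ multiplies both
series by $(x_1\cdots x_l)^N$. So it suffices to know the polynomial
parts for large $N$, when $\rho>0$ and $p>1$. If $\rho<p$, a vertical
translation gives the case already proved. If $\rho\geq p$, first
append an east step to every path. This adds an empty last row to
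$\nu(\lambda)$ and an entry $b_{l+1}=0$ to $\bb$. Neither side
changes, since taking the coefficient of $y_{l+1}^0$ in \eqref{e:CT}
simply sets $y_{l+1}=0$.

\end{document}
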